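\documentclass[11pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newdefinition{remark}{Remark}
\newproof{proof}{Proof}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OW}{\mathcal{O}_{*}}
\newcommand{\HA}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\isdef}{\stackrel{\text{\tiny def}}{=}}

\begin{document}
\begin{frontmatter}

\title{An elementary proof of Magnus' asymptotic formula for the recurrence
coefficients of the generalized Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2009 Foulqui\'e Moreno, Mart\'{\i}nez-Finkelshtein and Sousa found the
complete asymptotic expansion of the recurrence coefficients for a modified
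Jacobi weight that has an algebraic singularity and a jump at an interior point,
and so settled a conjecture of Magnus. We give a short proof of their theorem
that needs no Riemann--Hilbert analysis. Near each singular point, one scalar
identity compares the orthogonal polynomials with an explicit polynomial. Read as
an equality of distributions on the unit circle, this identity improves any given
expansion by one order, and the extremal property of orthogonal polynomials
starts the induction. The regular factor of the weight is only required to be
$C^\infty$.
\end{abstract}

\end{frontmatter}

\section{Introduction and statement of results}

\subsection{Introduction}

A.~Magnus \cite{Magnus} predicted, from Freud's equations and numerical
experiments, how a strong interior singularity of a weight shows up in the
recurrence coefficients of its orthogonal polynomials. His conjecture was proved,
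in a sharper and more general form, by Foulqui\'e Moreno,
Mart\'{\i}nez-Finkelshtein and Sousa \cite{FMS}. Our purpose is to obtain their
theorem by elementary means.

The weight in question is
\begin{equation}\label{weight}
w(x)=(1-x)^{\alpha}(1+x)^{\beta}|x-x_0|^{\gamma}\,h(x)\times
\begin{cases}1,& -1<x<x_0,\\ c^2,& x_0<x<1,\end{cases}
\end{equation}
with $\alpha,\beta,\gamma>-1$, $c>0$ and $x_0=\cos\theta_0$, $0<\theta_0<\pi$.
We assume that $h$ is strictly positive and $C^\infty$ on $[-1,1]$. The monic
orthogonal polynomials $P_n$ of $w$ define the numbers $a_n>0$ and $b_n$ through
\begin{equation}\label{rec}
P_{n+1}(x)=(x-b_n)P_n(x)-a_n^2P_{n-1}(x).
\end{equation}
Put
\[
\mu=-\frac{\log c}{\pi},\qquad \sigma=\frac\gamma2+i\mu,\qquad
M=\frac{|\sigma|\sin\theta_0}{2},\qquad
\vartheta_n=2n\theta_0-2\mu\log(4n\sin\theta_0)-\Theta,
\]
where
\begin{equation}\label{Theta}
\begin{split}
\Theta={}&\Bigl(\alpha+\frac\gamma2\Bigr)\pi-(\alpha+\beta+\gamma)\theta_0
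-2\arg\Gamma(\sigma)-\arg\sigma\\
&-\frac{\sin\theta_0}{\pi}\;\mathrm{p.v.}\!\int_{-1}^1
\frac{\log h(x)}{\sqrt{1-x^2}}\,\frac{dx}{x-x_0}.
\end{split}
\end{equation}
(If $\sigma=0$, then $M=0$, and the two arguments may be given any value.)

\begin{thm}\label{main}
As $n\to\infty$, there are complete asymptotic expansions
\[
a_n\sim\frac12-\sum_{k=1}^\infty\frac{A_k(n)}{n^k},\qquad
b_n\sim-\sum_{k=1}^\infty\frac{B_k(n)}{n^k}.
\]
Here $A_k(n)$ and $B_k(n)$ are trigonometric polynomials in $\vartheta_n$ of
degree at most $k$, with coefficients independent of $n$; in particular, they are
bounded. The first ones are
\begin{equation}\label{first}
A_1(n)=M\cos\vartheta_n,\qquad B_1(n)=2M\cos(\vartheta_n+\theta_0).
\end{equation}
\end{thm}

\begin{remark}
For real analytic $h$ this gives \cite[Theorem 1]{FMS}, and for constant $h$ it
gives Magnus' conjecture. The signs in \eqref{first} agree with \cite{Magnus} and
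with \cite[Remark 1]{FMS}. In the arXiv text of \cite{FMS}, the formulas for $A_1$
and $B_1$ in the theorem itself carry an extra minus sign. That this is a misprint
can be seen from the weight $|x|^\gamma(1-x^2)^\alpha$, for which
$a_n=\frac12-(-1)^n\frac{\gamma}{4n}+\OO(n^{-2})$; see \cite[Section 2]{Magnus}.
\end{remark}

Before \cite{FMS}, complete expansions were known for $\gamma=0$, $c=1$
\cite{KMVV}, for $c=1$ \cite{Vanlessen}, and for a pure jump \cite{FMSjump}. On
the unit circle, asymptotics for general Fisher--Hartwig weights were obtained by
Deift, Its and Krasovsky \cite[Theorem 1.8]{DIK}. All these works apply the
steepest descent method to a matrix Riemann--Hilbert problem. They open lenses,
build local parametrices from Bessel or confluent hypergeometric functions, and
solve a small norm problem.

None of these steps is needed here. The reason is that $a_n$ and $b_n$ depend on
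just two Fourier coefficients of a certain distribution $F_n$ on the unit circle.
We may therefore estimate everything coefficient by coefficient, and lose an
arbitrary power of the index each time. With so weak a notion of size, the local
analysis reduces to Stirling's formula, and the small norm theory is replaced by
an induction. The only other facts on special functions that enter the local
analysis are a beta integral and the Pfaff--Saalsch\"utz sum.

Several ingredients have a history. Comparison with an explicit orthogonal system
goes back to Bernstein and Szeg\H{o} \cite[Chapter XII]{Szego}. Nuttall
\cite{Nuttall} derived asymptotics from the scalar boundary relation between a
polynomial and its function of the second kind. The Szeg\H{o} function is written
as a product of complex powers in \cite{Magnus}, and our model polynomials are
the circular Jacobi polynomials, see \cite{Askey}. Proposition~\ref{identity} is
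a scalar counterpart of the familiar fact that the quotient of a Riemann--Hilbert
solution by a local parametrix has no jump. Within the Riemann--Hilbert method,
explicit local parametrices have been avoided in other problems by comparison
with the Legendre weight \cite{ConwayDeift} and by a priori bounds
\cite{Piorkowski}, and non-analytic weights have been treated in \cite{MM}. We use
no asymptotic result from any of these sources.

Section~\ref{sec:analysis} introduces $F_n$ and establishes its expansion.
Theorem~\ref{main} is read off from it in Section~\ref{sec:proof}.

\section{The comparison analysis}\label{sec:analysis}

\subsection{Expansions of distributions}

We write $z=e^{i\theta}$ on the unit circle $\T$, and take norms with respect to
$d\theta/2\pi$. A distribution on $\T$ is a series
$f=\sum_{k\in\Z}\widehat f(k)z^k$ whose coefficients grow at most polynomially.
Let $\HA$ consist of those with $\widehat f(k)=0$ for $k<0$. An element of $\HA$
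is also a holomorphic function in the unit disc, and the distribution is the limit
of $f(rz)$ as $r\uparrow1$. Under multiplication of holomorphic functions, $\HA$
is an algebra. We shall only multiply two elements of $\HA$, or a distribution by
a $C^\infty$ function.

For a sequence of distributions, $f_n=\OW(n^{-R})$ will mean that for some
constant $L$,
\[
|\widehat f_n(k)|\le L\,(1+|k|)^{L}\,n^{-R}\qquad\text{for all } n \text{ and } k.
\]
For an integer $R\ge0$ we write $f_n\in\EE_R$ if
\begin{equation}\label{class}
f_n=\sum_{r=0}^{R-1}\frac1{n^r}\sum_{|l|\le r}e^{il\vartheta_n}f_{r,l}+\OW(n^{-R})
\end{equation}
with distributions $f_{r,l}$ independent of $n$. Thus $f_n\in\EE_0$ just means
$f_n=\OW(1)$. The expansion is \emph{complete} if \eqref{class} holds for all $R$
with the same $f_{r,l}$. We use two rules.
\begin{enumerate}
\item[(E1)] The bound $\OW(n^{-R})$ and the class $\EE_R$ are preserved by sums,
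by complex conjugation, by multiplication by a fixed function in $C^\infty(\T)$,
and by the projections $\Pi_{+}$ and $\Pi_{-}$ onto the frequencies $k\ge0$ and
$k<0$.
\item[(E2)] Let $f_n,g_n\in\HA$. If $f_n=\OW(n^{-R})$ and $g_n=\OW(n^{-R'})$, then
$f_ng_n=\OW(n^{-R-R'})$. If $f_n\in\EE_R$, and $g_n\in\EE_{R+1}$ with $g_{0,0}=0$,
then $f_ng_n\in\EE_{R+1}$.
\end{enumerate}
Both follow from the convolution formula for the coefficients of a product. In
(E1) one uses $1+|k-j|\le(1+|k|)(1+|j|)$ and the rapid decay of the coefficients
of a smooth function. In (E2) the $k$-th convolution sum has only $k+1$ terms; by
applying $\Pi_+$ we may assume that all terms of both expansions lie in $\HA$, and
then we multiply out.

\subsection{The Szeg\H{o} function and first transformations}

Let $\zeta_0=e^{i\theta_0}$ and $Z=\{1,-1,\zeta_0,\bar\zeta_0\}$. To these points
we attach the exponents
\[
s_1=\alpha+\tfrac12,\qquad s_{-1}=\beta+\tfrac12,\qquad
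s_{\zeta_0}=\sigma,\qquad s_{\bar\zeta_0}=\bar\sigma,
\]
all of which have real part greater than $-1/2$. Expand
$\log h(\cos\theta)=h_0+2\sum_{k\ge1}h_k\cos k\theta$, put
$V(z)=\sum_{k\ge1}h_kz^k$, and define, with principal branches,
\[
D(z)\isdef e^{V(z)}\prod_{\zeta\in Z}(1-\bar\zeta z)^{s_\zeta},\qquad
G_\zeta(z)\isdef\frac{D(z)}{(1-\bar\zeta z)^{s_\zeta}}.
\]
The $h_k$ decay rapidly. Hence $D$ lies in the Hardy space $H^2$, $D(0)=1$, and
$1/D\in\HA$. Away from $Z\setminus\{\zeta\}$, the functions $G_\zeta^{\pm1}$ are
continuous on the closed disc and $C^\infty$ on $\T$.

We claim that, with $x=\cos\theta$,
\begin{equation}\label{W}
W\isdef|D|^2=\mathrm{const}\cdot w(x)\,|\sin\theta|\qquad\text{on }\T.
\end{equation}
Indeed, $|e^V|^2=e^{-h_0}h(x)$, $|1\mp z|^2=2(1\mp x)$, and
\begin{equation}\label{log}
\log(1-e^{it})=\log\Bigl(2\sin\frac t2\Bigr)+i\,\frac{t-\pi}{2},\qquad 0<t<2\pi.
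\end{equation}
So $\zeta_0$ and $\bar\zeta_0$ together contribute
$|2(x-x_0)|^\gamma e^{\mu(t_+-t_-)}$, where $t_\pm\in(0,2\pi)$ is congruent to
$\theta\pm\theta_0$. The difference $t_+-t_-$ equals $2\theta_0$ for $x<x_0$ and
$2\theta_0-2\pi$ for $x>x_0$. Since $e^{-2\pi\mu}=c^2$, we get \eqref{W}.

For $n\ge1$, let $Q_n=2^nP_n(\cos\theta)=z^{-n}+\dots+z^n$. Then $p_n=z^nQ_n$ is a
polynomial with $p_n(0)=1$. The function $Q_nW$ is real and even, and by
orthogonality its Fourier coefficients vanish for $|k|<n$. Therefore
\begin{equation}\label{gap}
Q_nW=z^nq_n+\overline{z^nq_n},\qquad
q_n(z)\isdef\sum_{m\ge0}\widehat{Q_nW}(n+m)\,z^m .
\end{equation}
Here $q_n\in H^1$, because $W\in L^p$ for some $p\in(1,\infty)$ and $\Pi_+$ is
bounded on $L^p$ (M.~Riesz). Our unknowns are
\[
u_n\isdef Dp_n\in\HA,\qquad v_n\isdef q_n/D\in\HA,\qquad
F_n\isdef v_n-\overline{u_n}.
\]
Since $u_n(0)=1$, the distribution $F_n$ determines the other two:
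\begin{equation}\label{recover}
v_n=1+\Pi_+F_n,\qquad \overline{u_n}=1-\Pi_-F_n.
\end{equation}

\begin{lemma}\label{apriori}
We have $u_n=\OW(1)$ and $v_n=\OW(1)$. Moreover, for $n\ge2$,
\begin{equation}\label{ab}
4a_n^2=\frac{1+\widehat F_n(0)}{1+\widehat F_{n-1}(0)},\qquad
2b_n=\widehat F_{n+1}(-1)-\widehat F_n(-1).
\end{equation}
\end{lemma}

\begin{proof}
Among monic polynomials of degree $n$, $P_n$ has the least norm in $L^2(w)$.
Comparison with the Chebyshev polynomial gives
\[
\|u_n\|_2=\|Q_nD\|_2\le\|2D\cos n\theta\|_2\le2\|D\|_2,\qquad
\|Q_nW\|_1\le2\|D\|_2^2 .
\]
So the coefficients of $u_n$ and $q_n$ are uniformly bounded, and $v_n=\OW(1)$ by
(E2).

Next, $\|Q_nD\|_2^2=2q_n(0)=2(1+\widehat F_n(0))$ by \eqref{gap}, and $a_n^2$ is
the ratio of the squared norms of $P_n$ and $P_{n-1}$ in $L^2(w)$. This proves the
first formula. For the second, \eqref{rec} reads
$u_{n+1}=(1-2b_nz+z^2)u_n-4a_n^2z^2u_{n-1}$, and we compare the coefficients of
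$z$. \qed
\end{proof}

\subsection{Local model}

Fix $s$ with $\Re s>-1/2$, and let $d(z)=(1-z)^s$ and $\omega=|d|^2$. By
\eqref{log} and Cauchy's beta integral \cite[(5.12.6)]{DLMF},
\begin{equation}\label{moments}
\widehat\omega(k)=
\frac{(-1)^k\,\Gamma(1+s+\bar s)}{\Gamma(1+s-k)\,\Gamma(1+\bar s+k)}.
\end{equation}
For $N\ge1$, with $(a)_m$ the rising factorial, set
\[
\phi(z)\isdef\sum_{m=0}^N\frac{(s)_m\,(-N)_m}{m!\,(-N-\bar s)_m}\,z^m,\qquad
\phi^*(z)\isdef z^N\,\overline{\phi(1/\bar z)} .
\]
The Pfaff--Saalsch\"utz formula \cite[(16.4.3)]{DLMF} states that
\[
\sum_{m=0}^N\frac{(-N)_m(a)_m(b)_m}{m!\,(g)_m(1+a+b-g-N)_m}
=\frac{(g-a)_N(g-b)_N}{(g)_N(g-a-b)_N}.
\]
Take $a=s$, $b=-\bar s-k$, $g=1+s-k$. Then
$\widehat\omega(k-m)=\widehat\omega(k)\,(b)_m/(g)_m$ by \eqref{moments}, and we
obtain
\begin{equation}\label{product}
\widehat{\phi\omega}(k)=
\frac{(-1)^k\,(1-k)_N\,\Gamma(1+s+\bar s+N)}
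{(1+\bar s)_N\,\Gamma(1+s+N-k)\,\Gamma(1+\bar s+k)},\qquad k\in\Z,
\end{equation}
first for $s\notin\Z$, and then for all $s$ by continuity. The right-hand side
vanishes for $1\le k\le N$. So, as in \eqref{gap},
\begin{equation}\label{modelgap}
\phi\,\omega=\overline{\psi}+z^N\eta,\qquad\text{with }\psi,\eta\in H^1,\quad
\eta(0)=0.
\end{equation}

\begin{lemma}\label{model}
Let $\tau=\Gamma(1+\bar s)/\Gamma(s)$, with $\tau=0$ if $s=0$. As $N\to\infty$,
the four functions on the left below have expansions to all orders in powers of
$1/N$, with coefficients in $\HA$ independent of $N$ and remainders in the sense
of $\OW$. They begin as follows:
\begin{align*}
1-d\phi&=\frac{|s|^2}{N}\,\frac{z}{1-z}+\OW(N^{-2}),&
-N^{\bar s-s}\,\frac{\eta}{d}&=\frac{\tau}{N}\,\frac{z}{1-z}+\OW(N^{-2}),\\
\frac{\psi}{d}-1&=\frac{|s|^2}{N}\,\frac{1}{1-z}+\OW(N^{-2}),&
N^{s-\bar s}\,d\phi^*&=\frac{\bar\tau}{N}\,\frac{1}{1-z}+\OW(N^{-2}).
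\end{align*}
\end{lemma}

\begin{proof}
If $s=0$, then $\phi=\psi=1$, $\eta=0$, and $\phi^*=z^N=\OW(N^{-R})$ for every
$R$. Let $s\ne0$, and put $\rho_a(x)=\Gamma(x+1+a)/\Gamma(x+1)$. By the definition
of $\phi$, for $0\le m\le N$,
\[
\widehat\phi(m)=\frac{(s)_m}{m!}\,\frac{\rho_{\bar s}(N-m)}{\rho_{\bar s}(N)},
\qquad
\widehat{\phi^*}(m)=\bar\tau\,\frac{(1+s)_m}{m!}\,
\frac{\rho_{\bar s-1}(N-m)}{\rho_{s}(N)}.
\]
By \eqref{product} with $k=-m$ and $k=N+1+m$, for all $m\ge0$,
\begin{align*}
\widehat\psi(m)&=\frac{(-s)_m}{m!}\,
\frac{\rho_{s+\bar s}(N)}{\rho_s(N)\,\rho_{\bar s}(N+m)},\\
\widehat\eta(m+1)&=-\tau\,\frac{(1-s)_m}{m!}\,
\frac{\rho_{s+\bar s}(N)}{\rho_{\bar s}(N)\,\rho_{\bar s+1}(N+m)}.
\end{align*}
Stirling's formula \cite[(5.11.13)]{DLMF} gives the expansion
$\rho_a(x)\sim x^a\bigl(1+\frac{a(a+1)}{2x}+\cdots\bigr)$ in powers of $1/x$.
Together with Taylor's formula in $m/N$, it shows that for every $R\ge 2$,
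uniformly for $0\le m\le N/2$,
\[
N^{-a}\rho_a(N\pm m)=1+\frac{\frac12a(a+1)\pm am}{N}
+\sum_{r=2}^{R-1}\frac{\pi_r(\pm m)}{N^r}+\OO\Bigl(\frac{(1+m)^R}{N^R}\Bigr),
\]
where the $\pi_r$ are polynomials. The reciprocal has an expansion of the same
kind.

Substitute this into the four formulas above. For $m\le N/2$ we get expansions in
powers of $1/N$ for the coefficients of $\phi$, $\psi$, $N^{s-\bar s}\phi^*$ and
$N^{\bar s-s}\eta$, with terms of polynomial growth in $m$ and remainder
$\OO((1+m)^LN^{-R})$. For $m>N/2$, the coefficients and their truncated expansions
are both bounded by a constant times a fixed power of $m$. As $1\le(2m/N)^R$
there, the same remainder estimate holds with a larger $L$. Thus the four
functions have expansions to all orders in the sense of $\OW$. By (E2), this
remains true after multiplication by $d^{\pm1}$.

Up to terms of order $N^{-2}$, the coefficients are
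\begin{align*}
\widehat\phi(m)&\approx\frac{(s)_m}{m!}\Bigl(1-\frac{\bar sm}{N}\Bigr),&
N^{\bar s-s}\,\widehat\eta(m+1)&\approx-\frac\tau N\,\frac{(1-s)_m}{m!},\\
\widehat\psi(m)&\approx\frac{(-s)_m}{m!}\Bigl(1+\frac{|s|^2-\bar sm}{N}\Bigr),&
N^{s-\bar s}\,\widehat{\phi^*}(m)&\approx\frac{\bar\tau}N\,\frac{(1+s)_m}{m!}.
\end{align*}
The stated formulas now follow from $\sum_m\frac{(a)_m}{m!}z^m=(1-z)^{-a}$ and
$\sum_m m\frac{(a)_m}{m!}z^m=az(1-z)^{-a-1}$. \qed
\end{proof}

\subsection{The comparison identity}

For $\zeta\in Z$ we use the model with $s=s_\zeta$ and $N=2n$, and we write
$\tau_\zeta$ for its constant $\tau$. \emph{From now on $d$, $\omega$, $\phi$,
$\phi^*$, $\psi$ and $\eta$ are evaluated at $\bar\zeta z$.} Thus $D=G_\zeta d$
and $W=|G_\zeta|^2\omega$. Define four elements of $\HA$, depending on $\zeta$ and
$n$, by
\[
K_1^\zeta=1-d\phi,\qquad K_2^\zeta=\frac\psi d-1,\qquad
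K_3^\zeta=-\bar\zeta^{N}\,\frac\eta d,\qquad K_4^\zeta=\zeta^N d\phi^*,
\]
and put $S_\zeta=\overline{G_\zeta}/G_\zeta$ on $\T$. Fix a $C^\infty$ partition of
unity $\sum_{\zeta\in Z}\chi_\zeta=1$ on $\T$ such that $\chi_\zeta$ vanishes near
$Z\setminus\{\zeta\}$. Then $\chi_\zeta(\zeta)=1$ and
$\chi_\zeta S_\zeta\in C^\infty(\T)$.

\begin{proposition}\label{identity}
For every $n\ge1$, in the sense of distributions,
\begin{equation}\label{key}
F_n=\sum_{\zeta\in Z}\Bigl[
\chi_\zeta\,\bigl(K_1^\zeta v_n+\overline{K_2^\zeta u_n}\,\bigr)
-\chi_\zeta S_\zeta\,\bigl(K_3^\zeta u_n+\overline{K_4^\zeta v_n}\,\bigr)\Bigr].
\end{equation}
\end{proposition}

\begin{proof}
Fix $\zeta$ and drop it from the indices. Almost everywhere on $\T$ we have the
trivial equality
\[
z^{-n}\phi\cdot(Q_nW)=|G|^2\,z^{-n}Q_n\cdot(\phi\,\omega).
\]
Insert \eqref{gap} on the left. On the right insert \eqref{modelgap}, which now
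reads $\phi\omega=\overline\psi+\bar\zeta^Nz^N\eta$. Use
$z^{-N}\phi=\overline{\zeta^N\phi^*}$ and $z^{-n}Q_n=\overline{p_n}$, and divide by
$G$. The result is
\begin{equation}\label{pointwise}
\Bigl[\frac{\phi q_n}{G}\Bigr]+S\,\overline{\Bigl[\frac{\zeta^N\phi^*q_n}{G}\Bigr]}
=\overline{\bigl[G\psi p_n\bigr]}+S\,\bigl[\bar\zeta^NG\eta p_n\bigr].
\end{equation}
Inside the disc, the four functions in brackets equal, in this order,
\[
(1-K_1)v_n,\qquad K_4v_n,\qquad (1+K_2)u_n,\qquad -K_3u_n .
\]
Each is $G^{\pm1}$ times a function in $H^1$. Hence, as $r\uparrow1$, its values at
$rz$ converge in $L^1(\operatorname{supp}\chi)$ to the boundary values that appear
in \eqref{pointwise}. After multiplication by $\chi$, therefore, \eqref{pointwise}
holds for the corresponding distributions:
\[
\chi\,(v_n-\overline{u_n})=\chi\,\bigl(K_1v_n+\overline{K_2u_n}\,\bigr)
-\chi S\,\bigl(K_3u_n+\overline{K_4v_n}\,\bigr).
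\]
Summing over $\zeta$ gives \eqref{key}. \qed
\end{proof}

Let $\delta_\zeta=\sum_{k\in\Z}(\bar\zeta z)^k$ be the unit mass at $\zeta$, and
put $\varepsilon_\zeta(n)=\bar\zeta^{2n}(2n)^{s_\zeta-\bar s_\zeta}$.

\begin{proposition}\label{expansion}
The sequence $F_n$ has a complete expansion \eqref{class}, and
\begin{equation}\label{F1}
F_n=\frac1{2n}\sum_{\zeta\in Z}C_\zeta(n)\,\delta_\zeta+\OW(n^{-2}),\qquad
C_\zeta(n)\isdef|s_\zeta|^2-\tau_\zeta\,\varepsilon_\zeta(n)\,S_\zeta(\zeta).
\end{equation}
\end{proposition}

\begin{proof}
The functions expanded in Lemma~\ref{model} are $K_1^\zeta$, $K_2^\zeta$,
$K_3^\zeta/\varepsilon_\zeta$ and $\varepsilon_\zeta K_4^\zeta$. We have
$\varepsilon_{\pm1}=1$, while
$\varepsilon_{\zeta_0}=1/\varepsilon_{\bar\zeta_0}$ is a unimodular constant times
$e^{-i\vartheta_n}$. So every $K_j^\zeta$ has a complete expansion \eqref{class}
with no term of order zero.

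By Lemma~\ref{apriori}, $u_n,v_n\in\EE_0$. Suppose that $u_n,v_n\in\EE_R$. Then
$F_n\in\EE_{R+1}$ by \eqref{key}, (E1) and (E2), and so $u_n,v_n\in\EE_{R+1}$ by
\eqref{recover}. In this step the terms of order $r$ are computed from those of
order less than $r$, by a rule that does not depend on $R$. Terms already found
are thus never changed, and induction gives a complete expansion.

The first step of the induction shows that $F_n=\OW(n^{-1})$, so $u_n$ and $v_n$
are $1+\OW(n^{-1})$. We may then replace them by $1$ on the right of \eqref{key},
with an error $\OW(n^{-2})$. As distributions,
\[
\frac{\bar\zeta z}{1-\bar\zeta z}+\overline{\Bigl(\frac1{1-\bar\zeta z}\Bigr)}
=\sum_{k\ge1}(\bar\zeta z)^k+\sum_{k\le0}(\bar\zeta z)^k=\delta_\zeta .
\]
Hence Lemma~\ref{model} gives
\[
K_1^\zeta+\overline{K_2^\zeta}=\frac{|s_\zeta|^2}{2n}\,\delta_\zeta+\OW(n^{-2}),
\qquad
K_3^\zeta+\overline{K_4^\zeta}
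=\frac{\tau_\zeta\varepsilon_\zeta}{2n}\,\delta_\zeta+\OW(n^{-2}).
\]
Since $f\delta_\zeta=f(\zeta)\delta_\zeta$ for smooth $f$, we obtain \eqref{F1}.
\qed
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

By Proposition~\ref{expansion}, the numbers $\widehat F_n(0)$ and
$\widehat F_n(-1)$ have complete expansions
$\sum_{r\ge1}n^{-r}\sum_{|l|\le r}f_{r,l}\,e^{il\vartheta_n}$ with scalar
$f_{r,l}$. This form is preserved by sums, products and substitution into a
convergent power series without constant term. It is also preserved by the shifts
$n\mapsto n\pm1$, because
\[
\frac{e^{il\vartheta_{n\pm1}}}{(n\pm1)^r}
=e^{\pm2il\theta_0}\,\frac{e^{il\vartheta_n}}{n^r}
\Bigl(1\pm\frac1n\Bigr)^{-r-2il\mu}.
\]
So \eqref{ab} yields the asserted expansions of $a_n$ and $b_n$. It remains to
find their first terms.

The numbers $C_{\pm1}$ do not depend on $n$. Also
$C_{\bar\zeta_0}=\overline{C_{\zeta_0}}$, since
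$G_{\bar\zeta_0}(\bar z)=\overline{G_{\zeta_0}(z)}$. To compute $C_{\zeta_0}$, note
that
\[
\tau_{\zeta_0}=\bar\sigma\,\frac{\overline{\Gamma(\sigma)}}{\Gamma(\sigma)}
=|\sigma|\,e^{-i(\arg\sigma+2\arg\Gamma(\sigma))},\qquad
S_{\zeta_0}(\zeta_0)=e^{-2i\arg G_{\zeta_0}(\zeta_0)},
\]
with $\tau_{\zeta_0}=0$ if $\sigma=0$. Here
$G_{\zeta_0}(\zeta_0)=e^{V(\zeta_0)}(1-\zeta_0)^{\alpha+1/2}
(1+\zeta_0)^{\beta+1/2}(1-\zeta_0^2)^{\bar\sigma}$, so by \eqref{log},
\begin{align*}
2\arg G_{\zeta_0}(\zeta_0)={}&2\Im V(\zeta_0)
+\Bigl(\alpha+\frac12\Bigr)(\theta_0-\pi)+\Bigl(\beta+\frac12\Bigr)\theta_0\\
&+\gamma\Bigl(\theta_0-\frac\pi2\Bigr)-2\mu\log(2\sin\theta_0).
\end{align*}
The classical integral
$\mathrm{p.v.}\int_0^\pi\frac{\cos k\theta\,d\theta}{\cos\theta-\cos\theta_0}
=\pi\,\frac{\sin k\theta_0}{\sin\theta_0}$ shows that
\[
2\Im V(\zeta_0)=2\sum_{k\ge1}h_k\sin k\theta_0
=\frac{\sin\theta_0}{\pi}\;\mathrm{p.v.}\!\int_{-1}^1
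\frac{\log h(x)}{\sqrt{1-x^2}}\,\frac{dx}{x-x_0}.
\]
Adding the phases and comparing with \eqref{Theta}, we find
\[
C_{\zeta_0}(n)=|\sigma|^2-|\sigma|\,e^{-i(\vartheta_n+\theta_0-\pi/2)}.
\]
Since $\widehat\delta_\zeta(0)=1$ and $\widehat\delta_\zeta(-1)=\zeta$, formula
\eqref{F1} gives
\begin{align*}
\widehat F_n(0)&=\frac{\kappa_0-|\sigma|\sin(\vartheta_n+\theta_0)}{n}+\OO(n^{-2}),\\
\widehat F_n(-1)&=\frac{\kappa_1-|\sigma|\sin\vartheta_n}{n}+\OO(n^{-2}),
\end{align*}
where $\kappa_0$ and $\kappa_1$ do not depend on $n$. We substitute this into
\eqref{ab}. The constants contribute only $\OO(n^{-2})$, and
$\vartheta_{n\pm1}=\vartheta_n\pm2\theta_0+\OO(1/n)$. Up to errors $\OO(n^{-2})$,
then,
\begin{align*}
4a_n^2&=1-\frac{|\sigma|}{n}
\bigl[\sin(\vartheta_n+\theta_0)-\sin(\vartheta_n-\theta_0)\bigr]
=1-\frac{4M}{n}\cos\vartheta_n,\\
2b_n&=-\frac{|\sigma|}{n}
\bigl[\sin(\vartheta_n+2\theta_0)-\sin\vartheta_n\bigr]
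=-\frac{4M}{n}\cos(\vartheta_n+\theta_0).
\end{align*}
Taking the square root in the first line, we arrive at \eqref{first}. \qed

\end{document}
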